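\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\underline{u}}
\begin{document}
\title{A short proof of sharp growth rates for super-fast diffusion\\
with unbounded initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fila and Winkler determined how the spatial growth of the initial data governs the temporal growth of solutions of the super-fast diffusion equation. We obtain their estimates by comparing two elementary bounds for the measure of one level set. No iteration, Sobolev-type inequality or self-similar solution is needed. The argument also removes the loss in their $L^\infty$ exponent and extends their sharp algebraic rate to the borderline equation $u_t=u\Delta u$.
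\end{abstract}

\section{Introduction}

Much of the theory of fast diffusion concerns mass which escapes to spatial infinity (see \cite{V1}). Fila and Winkler \cite{FW1} studied the opposite process in the Cauchy problem
\begin{equation}\label{fast}
\left\{\begin{array}{ll}
v_t=\nabla\cdot(v^{m-1}\nabla v), \qquad & x\in\R^n,\ t>0,\\[1mm]
v(x,0)=v_0(x), & x\in\R^n,
\end{array}\right.
\end{equation}
where $m<0$, $n\ge1$, and $v_0$ is positive and large at infinity. Mass then flows inward, and they found the rate at which $\inf v(\cdot,t)$ grows.

Their upper and lower bounds rest on several different tools. For data satisfying an integrability condition, they combine a two-step approximation, Gagliardo--Nirenberg inequalities with small exponents and a Moser iteration. For algebraic data, they construct a family of self-similar solutions and also use separated solutions built from a singular elliptic problem. A later paper \cite{FW2} treats faster than algebraic behaviour by means of a new inequality of Gagliardo--Nirenberg type. The purpose of this note is to give a short proof of the estimates in \cite{FW1} which uses none of these tools.

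\medskip\noindent
{\bf Main results: Decay rates for $u_t=u^p\Delta u$.}\quad
With $u:=v^m$ and $p:=(m-1)/m>1$, problem (\ref{fast}) becomes
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t=u^p\Delta u, \qquad & x\in\R^n,\ t>0,\\[1mm]
u(x,0)=u_0(x), & x\in\R^n.
\end{array}\right.
\end{equation}
We allow any $p\ge1$. By a {\em solution} we always mean a positive function in $C^0(\R^n\times[0,\infty))\cap C^{2,1}(\R^n\times(0,\infty))$ which satisfies (\ref{P}) pointwise. In particular, $u_0$ is positive and continuous.

The results of \cite{FW1} concern the minimal solution emanating from bounded data, which is itself bounded (for existence, see \cite{W} and \cite[Proposition~1.1]{FW1}). Our upper estimates hold for every bounded solution and our lower estimates for every solution, so the construction of the minimal solution does not enter the proofs. All upper estimates come from the following statement.

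\begin{theo}\label{main}
Let $p\ge1$, $\sigma>0$ and $K>0$, and let $u$ be a bounded solution of (\ref{P}) such that
\begin{equation}\label{weak}
|\{u_0>s\}|\le Ks^{-\sigma}\qquad\mbox{for all } s>0.
\end{equation}
Then for each $q\in(\sigma,\infty]$ there is $C=C(n,p,\sigma,q,K)$ with
\begin{equation}\label{rate}
\|u(\cdot,t)\|_{L^q(\R^n)}\le Ct^{-(1-\frac{\sigma}{q})/(p+\frac{2\sigma}{n})}\qquad\mbox{for all } t>0.
\end{equation}
\end{theo}

The next five statements carry the same numbers as their counterparts in the arXiv version of \cite{FW1}.

\begin{theo}\label{leb}
Let $p\ge1$, and let $u$ be a bounded solution of (\ref{P}). If $u_0\in L^{q_0}(\R^n)$ for some $q_0>0$, then for each $q\in(q_0,\infty]$ there is $C>0$ with
\begin{equation}\label{lebrate}
\|u(\cdot,t)\|_{L^q(\R^n)}\le Ct^{-(1-\frac{q_0}{q})/(p+\frac{2q_0}{n})}\qquad\mbox{for all } t>0.
\end{equation}
If $u_0\in L^{q_0}(\R^n)$ for every $q_0>0$, then for each $\delta\in(0,\frac1p)$ there is $C>0$ with
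\begin{equation}\label{allq}
\|u(\cdot,t)\|_{L^\infty(\R^n)}\le Ct^{-\frac1p+\delta}\qquad\mbox{for all } t>0.
\end{equation}
\end{theo}

For $q=\infty$, the bound in \cite{FW1} is $C(\delta)t^{-\nu+\delta}$ with $\nu=n/(np+2q_0)$ and $\delta>0$, whereas (\ref{lebrate}) gives $Ct^{-\nu}$. Since $u$ is bounded, the latter implies the former for all $t>0$ when $\delta\le\nu$. For larger $\delta$ the former is meaningful only away from $t=0$, and then it follows as well.

In (\ref{allq}) one cannot take $\delta=0$, and the exponent in (\ref{lebrate}) cannot be improved:

\begin{prop}\label{div}
Let $p\ge1$. Every solution of (\ref{P}) satisfies $t^{1/p}u(\cdot,t)\to\infty$ as $t\to\infty$, locally uniformly in $\R^n$.
\end{prop}

\begin{theo}\label{sharp}
Let $p\ge1$ and $q_0>0$. There is a positive $u_0\in C^0(\R^n)\cap L^\infty(\R^n)\cap L^{q_0}(\R^n)$ such that for all $q\in(q_0,\infty]$ and $\delta>0$, any solution of (\ref{P}) satisfies
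\[
\|u(\cdot,t)\|_{L^q(\R^n)}\ge Ct^{-(1-\frac{q_0}{q})/(p+\frac{2q_0}{n})-\delta}\qquad\mbox{for all } t\ge1
\]
with some $C>0$.
\end{theo}

The self-similar solutions of \cite{FW1} play no part in our decay estimates. They also admit a short treatment, which we include for completeness.

\begin{theo}\label{self}
Let $p\ge1$, $\alpha\in(0,\frac1p)$, $\beta:=\frac{1-p\alpha}{2}$ and $A>0$. The solution $f$ of
\begin{equation}\label{ode}
f^p\Big(f''+\frac{n-1}{\xi}f'\Big)+\beta\xi f'+\alpha f=0,\qquad f(0)=A,\quad f'(0)=0,
\end{equation}
exists on $[0,\infty)$, and there are positive constants $c$ and $C$ with
\begin{equation}\label{profile}
c(1+\xi)^{-\alpha/\beta}\le f(\xi)\le C(1+\xi)^{-\alpha/\beta}\qquad\mbox{for all }\xi\ge0.
\end{equation}
The function $t^{-\alpha}f(t^{-\beta}|x|)$ solves $u_t=u^p\Delta u$ classically in $\R^n\times(0,\infty)$.
\end{theo}

For algebraically decaying data, the upper and lower rates coincide.

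\begin{theo}\label{alg}
Let $p\ge1$, $\gamma>0$ and $q\in(\frac n\gamma,\infty]$, and let $u$ be a solution of (\ref{P}).

\smallskip\noindent
(i) If $u_0(x)\ge C_0(1+|x|)^{-\gamma}$ in $\R^n$ with some $C_0>0$, then there is $C>0$ with
\[
\|u(\cdot,t)\|_{L^q(\R^n)}\ge Ct^{-(\gamma-\frac nq)/(p\gamma+2)}\qquad\mbox{for all } t\ge1.
\]
(ii) If $u$ is bounded and $u_0(x)\le C_1(1+|x|)^{-\gamma}$ in $\R^n$ with some $C_1>0$, then there is $C>0$ with
\[
\|u(\cdot,t)\|_{L^q(\R^n)}\le Ct^{-(\gamma-\frac nq)/(p\gamma+2)}\qquad\mbox{for all } t>0.
\]
\end{theo}

In \cite{FW1}, Theorem~\ref{self} and Theorem~\ref{alg}~(ii) require $p>1$.

\medskip\noindent
{\bf Main results: Growth rates for (\ref{fast}).}\quad
We have $\inf v(\cdot,t)=\|u(\cdot,t)\|_{L^\infty(\R^n)}^{-1/|m|}$ and $p|m|=1-m$. Taking $q=\infty$ in Theorem~\ref{leb}, and $q=\infty$, $\gamma=|m|\theta$ in Theorem~\ref{alg}, we therefore obtain the following. It applies to the maximal solution of (\ref{fast}) whenever $\inf v_0>0$.

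\begin{theo}\label{growth}
Let $m<0$ and $\theta>0$, and let $v$ be a global classical solution of (\ref{fast}) with $\inf_{\R^n\times[0,\infty)}v>0$. Then, for all $t\ge1$ and with some $C>0$,

\smallskip\noindent
(i) $v_0\le C_0(1+|x|)^\theta$ implies $\inf v(\cdot,t)\le Ct^{\theta/((1-m)\theta+2)}$;

\smallskip\noindent
(ii) $v_0\ge C_1(1+|x|)^\theta$ with $C_1>0$ implies $\inf v(\cdot,t)\ge Ct^{\theta/((1-m)\theta+2)}$;

\smallskip\noindent
(iii) $v_0^m\in L^{q_0}(\R^n)$ with $q_0>0$ implies $\inf v(\cdot,t)\ge Ct^{1/(1-m-\frac{2q_0m}{n})}$.
\end{theo}

The other growth statements in \cite{FW1} are the corresponding translations of (\ref{allq}), Proposition~\ref{div} and Theorem~\ref{sharp}.

\medskip\noindent
{\bf The method and its sources.}\quad
Let $k$ be half the supremum of $u(\cdot,t)$. We show that
\[
c\,(tk^p)^{n/2}\ \le\ |\{u(\cdot,t)>k\}|\ \le\ Ck^{-\sigma},
\]
and solve for $k$. The right inequality comes from $L^1$ contraction against a constant solution. The left one comes from the mean value inequality for subharmonic functions.

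The individual ingredients are classical. The contraction is proved with Kato's inequality \cite{K} and a weight, in the manner of Herrero and Pierre \cite{HP}. The semi-convexity estimate goes back to Aronson and B\'enilan \cite{AB}. It is also used in \cite{FW1}, and our derivation is the scaling argument of B\'enilan and Crandall \cite{BC}. Passing from a lower bound for the Laplacian to a bound for the supremum through the mean value inequality is a standard step for the porous medium equation \cite[Chapter~9]{V2}. Condition (\ref{weak}) describes a Marcinkiewicz space, and the role of these spaces in decay estimates is developed in \cite{V1}. Truncation at a level $k$ is applied to such data in \cite{DIQ}, for a convection--diffusion equation and together with an iteration. The persistence of spatial decay in (\ref{P}) is expressed through other functionals in \cite{FW1,FW2}. Our lower estimates follow \cite{FW1} in comparing on balls of radius $t^{1/(p\gamma+2)}$, but with a polynomial as the barrier.

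What shortens the proof is that both upper-bound ingredients are applied to truncations of $u$. The same few lines then cover all $\sigma>0$, including $\sigma\le1$, and hence both classes of data.

\medskip
Section~2 contains the contraction and semi-convexity estimates. The upper bounds are proved in Section~3 and the lower bounds in Section~4. Section~5, on which nothing else depends, treats the self-similar solutions.

\section{Contraction and semi-convexity}

From now on $p\ge1$, $B_R$ is the ball of radius $R$ about the origin, and
\[
H(s):=\int_1^s r^{-p}\,dr,\qquad s>0,
\]
so that the equation in (\ref{P}) reads $\partial_tH(u)=\Delta u$. We use Kato's inequality in the form
\begin{equation}\label{kato}
\Delta g_+\ge\chi_{\{g>0\}}\Delta g\quad\mbox{in }\mathcal D'(\R^n)\qquad\mbox{for all } g\in C^2(\R^n).
\end{equation}
It is the limit of $\Delta\eta(g)\ge\eta'(g)\Delta g$ along smooth convex functions $\eta$ with $\eta(0)=0$ and $0\le\eta'\nearrow\chi_{(0,\infty)}$.

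\begin{lem}\label{contr}
Let $u$ and $w$ be solutions with initial data $u_0$ and $w_0$, and let $u$ be bounded. Then
\[
\int_{\R^n}\big(H(u(\cdot,t))-H(w(\cdot,t))\big)_+\le\int_{\R^n}\big(H(u_0)-H(w_0)\big)_+\qquad\mbox{for all } t>0.
\]
In particular, $u_0\le w_0$ implies $u\le w$.
\end{lem}

\proof
We may assume that the right-hand side, which we call $I$, is finite. Put $N:=\sup u$, $d:=(u-w)_+$ and $z:=(H(u)-H(w))_+$. Since $H'\ge N^{-p}$ on $(0,N]$,
\[
0\le d\le N\qquad\mbox{and}\qquad d\le N^pz.
\]
The function $z$ is continuous up to $t=0$ and locally Lipschitz for $t>0$, with $z_t=\chi_{\{u>w\}}\Delta(u-w)$ almost everywhere. Hence (\ref{kato}) gives
\begin{equation}\label{test}
\int_{\R^n}z(\cdot,t)\varphi\le I+\int_0^t\!\!\int_{\R^n}d\,\Delta\varphi
\end{equation}
for all $\varphi\in C_0^\infty(\R^n)$ with $0\le\varphi\le1$.

For $\eps>0$ let $\psi(x):=\exp(-\eps\sqrt{1+|x|^2})$. As $\sqrt{1+|x|^2}$ is convex with gradient of length at most $1$, we have $\Delta\psi\le\eps^2\psi$. Take $\varphi=\psi\,\zeta(\cdot/R)$ in (\ref{test}), where $\zeta$ is a cut-off function equal to $1$ near the origin, and let $R\to\infty$. Because $d$ is bounded and $\psi,\nabla\psi,\Delta\psi$ are integrable, we obtain
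\[
y(t):=\int_{\R^n}z(\cdot,t)\psi\le I+\eps^2\int_0^t\!\!\int_{\R^n}d\,\psi.
\]
By $d\le N$, the function $y$ is bounded on bounded intervals. By $d\le N^pz$ and Gronwall's lemma, $y(t)\le Ie^{\eps^2N^pt}$. Now let $\eps\searrow0$.
\qed

Comparing $u$ with a rescaled copy of itself yields a lower bound for its Laplacian.

\begin{lem}\label{semi}
Every bounded solution satisfies $\Delta u\ge-\dfrac{u^{1-p}}{pt}$ in $\R^n\times(0,\infty)$.
\end{lem}

\proof
For $\lambda\ge1$, the function $\lambda u(x,\lambda^pt)$ is a solution with initial data $\lambda u_0\ge u_0$. Thus $\lambda u(x,\lambda^pt)\ge u(x,t)$ by Lemma~\ref{contr}. Differentiating at $\lambda=1$, we find $0\le u+ptu_t=u+ptu^p\Delta u$.
\qed

\section{Upper decay estimates}

In this section $u$ is a bounded solution, and
\[
\mu(s,t):=|\{x\in\R^n : u(x,t)>s\}|,\qquad M(t):=\|u(\cdot,t)\|_{L^\infty(\R^n)}.
\]

\subsection{Two bounds for level sets}

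We first show that (\ref{weak}) persists, up to a constant factor.

\begin{lem}\label{small}
If (\ref{weak}) holds, then with $K_1:=2^{p+\sigma}K/(p+\sigma-1)$ we have
\[
\mu(s,t)\le K_1s^{-\sigma}\qquad\mbox{for all } s>0\mbox{ and } t>0.
\]
\end{lem}

\proof
Let $k>0$. Where $u>2k$, we have $H(u)-H(k)\ge k(2k)^{-p}$. Lemma~\ref{contr} with $w\equiv k$ and Fubini's theorem therefore give
\[
2^{-p}k^{1-p}\mu(2k,t)\le\int_{\R^n}\big(H(u_0)-H(k)\big)_+=\int_k^\infty r^{-p}\mu(r,0)\,dr\le\frac{Kk^{1-p-\sigma}}{p+\sigma-1}.
\]
Take $k=s/2$.
\qed

On the other hand, semi-convexity forces the level set at half the height to be large.

\begin{lem}\label{large}
Let $t>0$ and $k:=M(t)/2$. Then
\[
\mu(k,t)\ge\tfrac12|B_1|\,(tk^p)^{n/2}.
\]
\end{lem}

\proof
Put $r:=(tk^p)^{1/2}$ and $g:=(u(\cdot,t)-k)_+$, so that $\sup g=k$. Since $p\ge1$, Lemma~\ref{semi} shows that $\Delta u\ge-k^{1-p}/t=-k/r^2$ wherever $u>k$. By (\ref{kato}), $\Delta g\ge-k/r^2$ in $\mathcal D'(\R^n)$. For any $x_0\in\R^n$, the continuous function
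\[
x\mapsto g(x)+\frac{k|x-x_0|^2}{2nr^2}
\]
is thus subharmonic, and the mean value inequality yields
\[
g(x_0)\le\frac1{|B_r|}\int_{x_0+B_r}g+\frac k{2n}\le\frac{k\,\mu(k,t)}{|B_r|}+\frac k2.
\]
Taking the supremum over $x_0$, we get $\mu(k,t)\ge\frac12|B_r|$.
\qed

\subsection{Proof of Theorems~\ref{main}, \ref{leb} and \ref{alg}~(ii)}

It remains to put the two bounds together.

\medskip
\proofof{Theorem~\ref{main}}
With $k=M(t)/2$, Lemmas~\ref{small} and \ref{large} give $\frac12|B_1|(tk^p)^{n/2}\le K_1k^{-\sigma}$, that is,
\begin{equation}\label{sup}
M(t)\le2\Big(\frac{2K_1}{|B_1|}\Big)^{\frac2{np+2\sigma}}\,t^{-\frac n{np+2\sigma}}.
\end{equation}
This is (\ref{rate}) for $q=\infty$. For $\sigma<q<\infty$, Lemma~\ref{small} shows that
\[
\int_{\R^n}u^q(\cdot,t)=q\int_0^{M(t)}s^{q-1}\mu(s,t)\,ds\le\frac{qK_1}{q-\sigma}\,M(t)^{q-\sigma},
\]
and (\ref{rate}) follows from (\ref{sup}).
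\qed

\proofof{Theorem~\ref{leb}}
By Chebyshev's inequality, (\ref{weak}) holds with $\sigma=q_0$ and $K=\int_{\R^n}u_0^{q_0}$. This proves (\ref{lebrate}). For (\ref{allq}), take $q=\infty$ and choose $q_0>0$ with $\frac n{np+2q_0}=\frac1p-\delta$.
\qed

\proofof{Theorem~\ref{alg}~(ii)}
The set $\{u_0>s\}$ lies in the ball of radius $(C_1/s)^{1/\gamma}$. Hence (\ref{weak}) holds with $\sigma=n/\gamma$ and $K=|B_1|C_1^{n/\gamma}$. For this $\sigma$, the exponent in (\ref{rate}) equals $-(\gamma-\frac nq)/(p\gamma+2)$.
\qed

\section{Estimates from below. Optimality}

All lower estimates follow from comparison with a paraboloid that sinks at constant speed.

\begin{lem}\label{below}
Let $u$ be any solution, and let $R>0$ and $t>0$. Then
\begin{equation}\label{low}
u(x,t)\ge\frac12\min\bigg\{\min_{\overline B_R}u_0,\ \Big(\frac{R^2}{8nt}\Big)^{1/p}\bigg\}\qquad\mbox{for all } x\in B_{R/2}.
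\end{equation}
\end{lem}

\proof
For $0<a<\min_{\overline B_R}u_0$ let
\[
\uu(x,t):=a\Big(1-\frac{|x|^2+2na^pt}{R^2}\Big).
\]
Then $\uu<u$ on $\overline B_R\times\{0\}$ and on $\partial B_R\times[0,\infty)$. Suppose that this inequality fails somewhere in $B_R\times(0,\infty)$. At a first point of contact we have $0<u=\uu<a$, $u_t\le\uu_t$ and $\Delta u\ge\Delta\uu$. This leads to the contradiction
\[
-\frac{2na^{p+1}}{R^2}=\uu_t\ge u_t=u^p\Delta u\ge-\frac{2na\,u^p}{R^2}>-\frac{2na^{p+1}}{R^2}.
\]
Hence $u>\uu$ in $B_R\times(0,\infty)$. If also $a^p\le R^2/(8nt)$, then $\uu(\cdot,t)\ge a/2$ in $B_{R/2}$. Letting $a$ increase to the minimum in (\ref{low}) completes the proof.
\qed

\proofof{Proposition~\ref{div}}
For any bounded set $E\subset\R^n$ and all large $R$, (\ref{low}) gives
\[
\liminf_{t\to\infty}\ \inf_{x\in E}t^{1/p}u(x,t)\ge\frac12\Big(\frac{R^2}{8n}\Big)^{1/p}.
\]
Let $R\to\infty$.
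\qed

\proofof{Theorem~\ref{alg}~(i)}
For $t\ge1$ choose $R:=t^{1/(p\gamma+2)}\ge1$. Then $\min_{\overline B_R}u_0\ge C_0(2R)^{-\gamma}$ and $(R^2/t)^{1/p}=R^{-\gamma}$. By (\ref{low}), $u(\cdot,t)\ge cR^{-\gamma}$ in $B_{R/2}$ with $c>0$ independent of $t$. Therefore
\[
\|u(\cdot,t)\|_{L^q(\R^n)}\ge c\,|B_{1/2}|^{1/q}R^{-\gamma+\frac nq},
\]
which is the claim.
\qed

\proofof{Theorem~\ref{sharp}}
The function
\[
u_0(x):=(1+|x|)^{-n/q_0}\big(\ln(e+|x|)\big)^{-2/q_0}
\]
is bounded and belongs to $L^{q_0}(\R^n)$. It satisfies the hypothesis of Theorem~\ref{alg}~(i) for every $\gamma>n/q_0$, and then $q>q_0>n/\gamma$. Since
\[
\frac{\gamma-\frac nq}{p\gamma+2}\to\frac{1-\frac{q_0}q}{p+\frac{2q_0}n}\qquad\mbox{as }\gamma\searrow\frac n{q_0},
\]
it suffices to take $\gamma$ close to $n/q_0$.
\qed

\section{Self-similar solutions. Proof of Theorem~\ref{self}}

Both bounds in (\ref{profile}) follow from a single identity, (\ref{mono}) below.

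\medskip
\proofof{Theorem~\ref{self}}
The usual contraction argument for the integrated equation
\[
f'(\xi)=-\xi^{1-n}\int_0^\xi s^{n-1}f^{-p}(\beta sf'+\alpha f)\,ds
\]
provides a positive solution $f\in C^2([0,\xi_0))$ of (\ref{ode}), with $\xi_0\in(0,\infty]$ maximal. We have $f''(0)=-\alpha A^{1-p}/n<0$, and $f''<0$ at any positive zero of $f'$. Hence $f'<0$ and $f\le A$ on $(0,\xi_0)$. Put
\[
\gamma:=\frac\alpha\beta,\qquad D:=\xi\frac d{d\xi},\qquad h:=-\frac{Df}f>0,\qquad z:=\beta\xi^2f^{-p},\qquad F:=\ln(\xi^\gamma f).
\]
Using (\ref{ode}) for the last relation, we find
\[
DF=\gamma-h,\qquad Dz=(2+ph)z,\qquad Dh=h^2-(n-2)h+z(\gamma-h).
\]
Consequently $W:=F-h/z$ satisfies
\begin{equation}\label{mono}
DW=\frac{(p-1)h^2+nh}z\ge0.
\end{equation}

Fix $\xi_1\in(0,\xi_0)$. By (\ref{mono}), $F\ge W\ge W(\xi_1)$ on $[\xi_1,\xi_0)$, so that $f\ge e^{W(\xi_1)}\xi^{-\gamma}$ there. If $\xi_0$ were finite, $f$ would stay between positive constants on this interval. Then (\ref{ode}), read as a linear equation for $f'$, would bound $f'$, and $f$ could be continued. Thus $\xi_0=\infty$, and the lower bound in (\ref{profile}) follows.

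For the upper bound, consider the locally Lipschitz function $V:=F+(\gamma-h)_+/z$. On $\{h\ge\gamma\}$ we have $V=F$, so $DV=\gamma-h\le0$ almost everywhere on this set. On $\{h<\gamma\}$ we have $V=W+\gamma/z$. Since $z$ is increasing and $z\ge\beta A^{-p}\xi^2$, (\ref{mono}) shows that on this set
\[
DV\le\frac{(p-1)\gamma^2+n\gamma}z\le c_1\xi^{-2}
\]
with some $c_1>0$. Hence $V'\le c_1\xi^{-3}$ almost everywhere, and $F\le V\le V(1)+c_1/2$ on $[1,\infty)$. Together with $f\le A$, this completes the proof of (\ref{profile}).

Finally, since $p\alpha+2\beta=1$, substituting $t^{-\alpha}f(t^{-\beta}|x|)$ into $u_t=u^p\Delta u$ gives exactly the equation in (\ref{ode}).
\qed

\end{document}
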